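# Minimal faithful representations of current Heisenberg algebras in several variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cagliero and Rojas proved that the smallest faithful representation of $\mathfrak h_m\otimes K[t]/(p)$ has dimension $md+\lceil 2\sqrt d\,\rceil$, where $d=\deg p$. We prove this formula for $\mathfrak h_m\otimes A$, with $d=\dim A$, when $A$ is any zero-dimensional complete intersection. We also prove it for every commutative Frobenius algebra with at most nine generators, and for every commutative Frobenius algebra whose dimension exceeds a quasi-polynomial function of its number of generators. For large $m$ the formula fails for every non-Frobenius algebra and for some Frobenius algebras.

## 1. Introduction

Let $K$ be a field of characteristic zero. For a Lie algebra $\mathfrak g$ over $K$, let $\mu(\mathfrak g)$ be the least dimension of a faithful representation. Let $\mathfrak h_m$ be the Heisenberg algebra of dimension $2m+1$, with $m\ge1$. Throughout, $A$ is a commutative unital $K$-algebra of finite dimension $d\ge 1$.

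### Previous results

Burde [Bu] proved that $\mu(\mathfrak h_m)=m+2$. Cagliero and Rojas [CR1] proved that
$$\mu(\mathfrak h_m\otimes A)=md+\lceil 2\sqrt d\,\rceil \tag{1}$$
when $A=K[t]/(p)$, that is, when $A$ has one generator. Later work treats Heisenberg algebras with an abelian factor [Ro], $\mathfrak h_m$ in positive characteristic [Sz], lower bounds for general nilpotent Lie algebras [CR2], and free two-step nilpotent Lie algebras [CR3]. To my knowledge, [CR1] remains the most general exact result for current Heisenberg algebras.

### New results

The algebra $A$ is *Frobenius* if some $\lambda\in A^*$ is nondegenerate, meaning that the form $\lambda(xy)$ is nondegenerate. Equivalently, each local factor of $A$ has a simple socle. The *embedding dimension* of $A$ is the maximum of $\dim\mathfrak m/\mathfrak m^2$ over the maximal ideals $\mathfrak m$ of $A\otimes\bar K$. It is at most the number of generators of $A$.

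**Theorem 1.** *Formula (1) holds for every $m\ge1$ in each of the following cases.*

* *(a) $A=K[t_1,\dots,t_s]/(p_1,\dots,p_s)$, for any $s$ and any polynomials $p_i$ such that $0<\dim A<\infty$.*
* *(b) $A$ is Frobenius of embedding dimension at most $9$.*
* *(c) $A$ is Frobenius of embedding dimension $e\ge1$, and $d\ge\min\{2^e,\ e^{14\log_2e}\}$.*

The theorem of [CR1] is the case $s=1$ of (a). Parts (a) and (c) follow from a bound valid for all Frobenius algebras.

**Theorem 2.** *For each $e\ge1$ there is an integer $\beta(e)\le\min\{2^{e/2},\,e^{7\log_2e}\}$ such that every Frobenius algebra of embedding dimension at most $e$ satisfies*
$$\lceil 2\sqrt d\,\rceil\ \le\ \mu(\mathfrak h_m\otimes A)-md\ \le\ \max\{\lceil 2\sqrt d\,\rceil,\ 2\beta(e)\}.$$

The Frobenius hypothesis is necessary, and so is some restriction on the embedding dimension.

**Theorem 3.**

* *(a) If $A$ is not Frobenius, then $\mu(\mathfrak h_m\otimes A)\le m(d-1)+d+1$. So (1) fails for $m\ge d$.*
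* *(b) Let $d\ge9$, and let $A_d=K[t_1,\dots,t_{d-2}]/(t_it_j,\ t_i^2-t_j^2: i\ne j)$, a Frobenius algebra of dimension $d$. For all sufficiently large $m$ we have $\mu(\mathfrak h_m\otimes A_d)\ge md+d/6$. So (1) fails for $d\ge160$ and large $m$.*

I do not know whether the number $9$ in Theorem 1(b) is optimal.

### Method

The lower bound in Theorem 2 adapts the argument of [CR1]. The main work is the upper bound.

The representations in [CR1] are subquotients of $A\oplus A^m\oplus A$. For general Frobenius $A$, that construction needs subspaces $U,W$ with $UW=A$ and $\dim U+\dim W=\lceil2\sqrt d\,\rceil$. These do not exist for $A_6$, where reduction modulo $\mathfrak m^2$ forces $\dim U+\dim W\ge6$.

We use instead the module $A^2\oplus A^m\oplus A^2$, which comes from the Heisenberg nilradical in $\mathfrak{so}_{m+4}$. Its middle term has the same size, but its ends leave more room. We cut down the ends generically. Faithfulness then reduces to bounding the dimension of the variety of elements of $A$ of given rank, and we reduce this bound to an inequality for partitions.

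### Notation

For $\xi,\eta\in A^2$ put $\langle\xi,\eta\rangle=\xi_1\eta_2-\xi_2\eta_1$. We write
$$\mathfrak g=\mathfrak h_m\otimes A=L\oplus\mathfrak z,\qquad L=(A^2)^m,\qquad \mathfrak z=A,$$
with $[x,y]=\sum_i\langle x_i,y_i\rangle\in\mathfrak z$ for $x,y\in L$. The centre of $\mathfrak g$ is $\mathfrak z=[\mathfrak g,\mathfrak g]$. Every nonzero ideal meets the centre, so a representation is faithful as soon as it is faithful on $\mathfrak z$.

## 2. The lower bound

Extending scalars preserves the Frobenius property and cannot increase $\mu$. So for lower bounds we may assume $K=\bar K$.

By [CR1, Theorem 2.4], if the centre of a nilpotent Lie algebra lies in its derived algebra, then the nilpotent parts of the operators of a faithful representation again form a faithful representation. So we may also assume that $\mathfrak g$ acts by nilpotent operators.

For $f\in V^*$, $v\in V$ and an operator $T$ on $V$, we write $fT$ for $f\circ T$ and $fTv$ for $f(Tv)$.

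**Lemma 4.** *Let $K=\bar K$, let $A$ be Frobenius, and let $\mathfrak g$ act faithfully on $V$ by nilpotent operators. There are subspaces $U\subset V$ and $F\subset V^*$ with*
$$\dim U+\dim F\le\dim V-md$$
*such that the functionals $\lambda_{f,v}(z)=fzv$ on $\mathfrak z=A$, for $f\in F$ and $v\in U$, span $A^*$. One of these functionals is nondegenerate.*

*Proof.* The algebra $A$ has finitely many minimal ideals $K\theta_i$, one for each local factor. Choose $v_1\in V$ generic, so that $b=\dim\mathfrak zv_1$ is maximal and all $\theta_iv_1\neq0$. Choose $F$ of dimension $b$ restricting isomorphically onto $(\mathfrak zv_1)^*$. Choose $f\in F$ with all $f\theta_iv_1\ne0$. Then $\lambda=\lambda_{f,v_1}$ kills no nonzero ideal, so it is nondegenerate.

The form $\lambda([x,y])$ on $L$ is therefore symplectic. The subspace $\{x\in L:xv_1\in\mathfrak zv_1\}$ is isotropic, since its elements kill $v_1$ after central elements are subtracted. Hence $\dim\mathfrak gv_1\ge md+b$.

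Put $\mathfrak z_1=\mathfrak z$ and $\mathfrak z_{i+1}=\{z\in\mathfrak z_i:zv_i=0\}$, where for $i\geq2$ we choose any $v_i$ with $\mathfrak z_iv_i\ne0$. Stop when $\mathfrak z_{a+1}=0$. We claim that
$$\mathfrak z_2V\subset\mathfrak zv_1. \tag{2}$$
Let $z_1v_1,\dots,z_bv_1$ be a basis of $\mathfrak zv_1$, and let $z\in\mathfrak z_2$ and $v\in V$. By maximality of $b$, the vectors $z_1(v_1+tv),\dots,z_b(v_1+tv),zv$ are dependent for all $t\ne0$. So they are dependent for $t=0$, which proves (2).

The $v_i$ are independent modulo $\mathfrak gv_1$. Indeed, suppose $xv_1=c_1v_1+\dots+c_iv_i$ with $x\in\mathfrak g$ and $c_i\ne0$. Nilpotency excludes $i=1$. If $i>1$, apply an element $z\in\mathfrak z_i$ with $zv_i\ne0$. This gives $0=xzv_1=c_izv_i$, a contradiction. Thus $U=\operatorname{span}(v_1,\dots,v_a)$ has dimension $a$, and $\dim V\ge md+a+b$.

Finally, suppose $FzU=0$ with $z\in\mathfrak z$. Then $zv_1=0$, so $zU\subset\mathfrak zv_1$ by (2). The choice of $F$ gives $zU=0$, so $z\in\mathfrak z_{a+1}=0$. ∎

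The lemma gives $\dim U\cdot\dim F\ge d$, so $\dim U+\dim F\ge2\sqrt d$. This is the lower bound in Theorem 2.

## 3. The construction

Let $\iota:K^a\to A^2$ and $\pi:A^2\to K^b$ be $K$-linear maps. Let $(x,z)\in L\oplus\mathfrak z$ act on $K^a\oplus A^m\oplus K^b$ by
$$(x,z)\cdot(u,(c_i)_i,w)=\Big(0,\ \big(\langle\iota u,x_i\rangle\big)_i,\ \pi\big(z\,\iota u+\textstyle\sum_ic_ix_i\big)\Big). \tag{3}$$
The identity
$$\langle\zeta,\eta\rangle\xi-\langle\zeta,\xi\rangle\eta=\langle\xi,\eta\rangle\zeta\qquad(\xi,\eta,\zeta\in A^2)$$
shows that (3) is a representation. Its dimension is $md+a+b$. It is faithful exactly when $\pi z\iota\ne0$ for all nonzero $z\in A$.

Put $\bar A=A\otimes\bar K$, and define the locally closed cones
$$X_\ell=X_\ell(A)=\{z\in\bar A:\dim z\bar A=\ell\}.$$

**Proposition 5.** *Let $n\ge2\sqrt d$ be an integer. Suppose that*
$$\dim X_\ell\le\ell(n-\ell)\quad\text{whenever }\ell\ge1\text{ and }2\ell+3\le n. \tag{4}$$
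*Then $\mu(\mathfrak g)\le md+n$.*

*Proof.* Take $a=\lfloor n/2\rfloor$ and $b=\lceil n/2\rceil$, so that $ab=\lfloor n^2/4\rfloor\ge d$. Faithfulness is an open condition on $(\iota,\pi)$, and $K$ is infinite. So it suffices to find a good pair over $\bar K$.

Fix $z\in X_\ell$ with $\ell\geq 1$. It has rank $2\ell$ on $\bar A^2$. The pairs with $\operatorname{rank}(z\iota)=h$ and $\pi z\iota=0$ have codimension
$$(a-h)(2\ell-h)+hb=ab-(a-h)(b-2\ell+h).$$
The last two factors have sum $n-2\ell$, and the first is nonnegative. So the codimension $c_\ell$ of the set $\{(\iota,\pi):\pi z\iota=0\}$ satisfies
$$c_\ell\ge ab\quad\text{if }n\le2\ell+1,$$
$$c_\ell\ge\lfloor n^2/4\rfloor-\lfloor (n-2\ell)^2/4\rfloor=\ell(n-\ell)\quad\text{if }n\ge2\ell+2.$$

We check that $c_\ell\ge\dim X_\ell$ in all cases.

* If $n\le2\ell+1$, this follows from $ab\ge d$.
* If $n\ge2\ell+3$, it follows from (4).
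* If $n=2\ell+2$ and $\ell<d$, then $c_\ell\ge ab-1\ge d-1\ge\dim X_\ell$, since $X_\ell$ consists of nonunits.
* If $n=2\ell+2$ and $\ell=d$, then $c_\ell\ge\ell(\ell+2)\ge d$.

The projectivization of $X_\ell$ has dimension $\dim X_\ell-1$. Hence the variety of triples $([z],\iota,\pi)$ with $z\in X_\ell$ and $\pi z\iota=0$ has smaller dimension than the space of pairs $(\iota,\pi)$. A pair outside the images of these finitely many varieties gives a faithful representation. ∎

## 4. The dimension of $X_\ell$

Fix $e\ge1$. All partitions $\nu=(\nu_1\ge\dots\ge\nu_j>0)$ below have parts at most $e$, and the empty partition is allowed. Put $\nu_0=e$ and $\nu_{j+1}=0$, and let $G_i=\nu_i-\nu_{i+1}+1$ for $0\le i\le j$. Define
$$N(\nu)=G_0G_1\cdots G_j,\qquad w(\nu)=G_0\cdots G_{j-1},\qquad P(\nu)=G_1\cdots G_j .$$

Let $r(\nu)$ be the number of partitions whose Young diagram is contained in that of $\nu$. Counting those $\kappa\subset\nu$ with $\nu_{i+1}\le\kappa_i\le\nu_i$ for $1\le i\le j$ gives $P(\nu)\le r(\nu)$.

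For $\nu\ne\emptyset$, let $\nu^-$ be $\nu$ without its last part. A set of partitions is a *down-set* if it is closed under passing to smaller diagrams.

**Proposition 6.** *Let $K=\bar K$, and let $A$ be local Frobenius of embedding dimension at most $e$. If $X_\ell\neq\emptyset$, there are down-sets $O\subset E$ such that $|O|+|E|=\ell$, such that $\nu^-\in O$ for every nonempty $\nu\in E$, and such that*
$$\dim X_\ell\le\sum_{\nu\in O}N(\nu)+\sum_{\nu\in E\setminus O}w(\nu). \tag{5}$$

The filtration in the proof is a variant of the one behind Iarrobino's symmetric decomposition [Ia], which is used for related dimension estimates in [BJMR]. Bounding the codimension of a square by passing to strongly stable spaces is a known device; see [Vi].

*Proof.* Let $\mathfrak m$ be the maximal ideal. An $A$-module isomorphism $A\cong A^*$ identifies $X_\ell$ with the set of $\lambda\in A^*$ for which the form $\lambda(xy)$ has rank $\ell$. For $k\ge0$ we always write $j=\lfloor k/2\rfloor$.

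*Step 1: stratification.* Let $\rho_k(\lambda)$ be the rank of the form on $\mathfrak m^j\times\mathfrak m^{k-j}$. Fixing all the $\rho_k$ divides $X_\ell$ into finitely many locally closed strata. Let $Y$ be a stratum of maximal dimension, with its reduced structure, and fix $\lambda\in Y$. Put
$$J_k=\{x\in\mathfrak m^j:\lambda(x\,\mathfrak m^{k-j})=0\}.$$
By symmetry, $\rho_{k+1}$ is the rank on $\mathfrak m^{j+1}\times\mathfrak m^{k-j}$. So
$$\rho_k-\rho_{k+1}=\dim\mathfrak m^j/(J_k+\mathfrak m^{j+1}).$$

Choose a graded surjection $S=K[x_1,\dots,x_e]\to\operatorname{gr}A$. Let $W_k\subset S_j$ be the preimage of $(J_k+\mathfrak m^{j+1})/\mathfrak m^{j+1}$. Telescoping, together with the inclusions $J_{2j}\subset J_{2j+1}$ and $\mathfrak mJ_{2j+1}\subset J_{2j+2}$, gives
$$\sum_k\operatorname{codim}_{S_j}W_k=\ell,\qquad W_{2j}\subset W_{2j+1},\qquad S_1W_{2j+1}\subset W_{2j+2}. \tag{6}$$

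*Step 2: the tangent space.* A tangent vector to a variety of bilinear forms of constant rank pairs the left kernel and the right kernel to zero. On $\mathfrak m^j\times\mathfrak m^{k-j}$, the left kernel is $J_k$ and the right kernel contains $\mathfrak m^{k-2j}J_k$. So every $\eta\in T=T_\lambda Y$ kills $\mathfrak m^{k-2j}J_k^2$.

Filter $T$ by $T_k=\{\eta\in T:\eta(\mathfrak m^{k+1})=0\}$, with $T_{-1}=0$. An element of $T_k$ induces a functional on $S_k$ that kills $M_k=S_{k-2j}W_k^2$. This functional is zero exactly when the element lies in $T_{k-1}$. Hence
$$\dim X_\ell\le\dim T\le\sum_k\operatorname{codim}_{S_k}M_k. \tag{7}$$

*Step 3: initial monomials.* Take a monomial order with $x_e>\dots>x_1$. By Galligo's theorem [Ei, §15.9], after a generic linear change of variables each initial space $\operatorname{in}(W_k)$ is strongly stable. This means that its set of monomials is closed under replacing a factor $x_i$ by $x_{i'}$ with $i'>i$. Only finitely many $W_k$ are proper subspaces, so one change of variables serves for all $k$.

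Write $x_\nu=x_{\nu_1}\cdots x_{\nu_j}$. Let $D_k$ be the set of partitions $\nu$ with $j$ parts such that $x_\nu\notin\operatorname{in}(W_k)$. Put $E=\bigcup_jD_{2j}$ and $O=\bigcup_jD_{2j+1}$. By (6), we have $|O|+|E|=\ell$ and $O\subset E$, and $\nu^-\in O$ for all nonempty $\nu\in E$. Together with strong stability, this shows that $O$ and $E$ are down-sets.

Let $\sigma$ be a partition with $k$ parts. Put $\nu=(\sigma_2,\sigma_4,\dots,\sigma_{2j})$ and $\kappa=(\sigma_1,\sigma_3,\dots,\sigma_{2j-1})$. If $x_\nu\in\operatorname{in}(W_k)$, then $x_\kappa\in\operatorname{in}(W_k)$ by strong stability, and so $x_\sigma\in\operatorname{in}(M_k)$. Thus $\operatorname{codim}M_k$ is at most the number of $\sigma$ for which $\nu\in D_k$.

For a given $\nu$, there are $w(\nu)$ such $\sigma$ when $k=2j$, and $\nu_jw(\nu)$ when $k=2j+1$. These two numbers sum to $N(\nu)$. Now (7) gives (5). ∎

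We use (5) in the following way. Put $p=|O|$. List $E$ in an order compatible with inclusion, with the elements of $O$ first. If $\nu$ is in position $t$, then
$$r(\nu)\le t,\qquad\text{and}\qquad r(\nu^-)\le p\ \text{ if }\nu\neq\emptyset. \tag{8}$$
Give $\nu$ the two *labels* $2t-1$ and $2t$ if $t\le p$, and the single label $p+t$ if $t>p$. Each of the labels $1,\dots,\ell$ is used exactly once.

Define
$$\beta(e)=\max\big\{0,\ \max_\nu\,(N(\nu)-3r(\nu))\big\}.$$
This is finite, because $N(\nu)\le\prod_i 2^{G_i-1}=2^e$.

**Corollary 7.** *If $A$ is Frobenius of embedding dimension at most $e$, then*
$$\dim X_\ell\le\tfrac12\,\ell\,(\ell+1+\beta(e)).$$

*Proof.* We may assume $K=\bar K$. If the $A_i$ are the local factors of $A$, then
$$X_\ell(A)=\bigcup_{\sum\ell_i=\ell}\ \prod_iX_{\ell_i}(A_i). \tag{9}$$
The claimed bound is superadditive in $\ell$, so we may assume that $A$ is local.

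Write $\beta=\beta(e)$. It suffices to bound each term of (5) by the sum of $i+\beta/2$ over its labels $i$. For $t\le p$ we have
$$N(\nu)\le3t+\beta\le(2t-1)+2t+\beta.$$
Now let $t>p$. The case $\nu=\emptyset$ is clear, since $w(\emptyset)=1$. Otherwise let $c\ge1$ be the last part of $\nu$. Then $r(\nu)\le(c+1)r(\nu^-)$, so (8) gives
$$w(\nu)=\frac{N(\nu)}{c+1}\le\frac{r(\nu)}{c+1}+\frac{2r(\nu)+\beta}{c+1}\le p+t+\frac\beta2.\qquad∎$$

## 5. An inequality for partitions

**Lemma 8.** *$\beta(e)\le2^{e/2}$ and $\beta(e)\le e^{7\log_2e}$.*

*Proof.* Deleting a repeated part preserves $N$ and decreases $r$. So we may assume that $\nu$ has distinct parts, and then $G_i\ge2$ for $i\ge1$. Write $N,P,r$ for the values at $\nu$, and put $\tau=r/P\ge1$. Then $N-3r=P(G_0-3\tau)$.

For $1\le i\le j$, let $I_i$ be the set of the $G_i-1$ integers in $(\nu_{i+1},\nu_i]$. A partition with parts at most $\nu_1$ is contained in $\nu$ exactly when, for each $i$, at most $i$ of its parts lie in $I_1\cup\dots\cup I_i$.

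*First bound.* There are $P$ partitions with at most one part in each $I_i$. Next, fix $h$ and choose at most one part in each $I_i$ with $i\ne h$. If $q$ of the intervals $I_1,\dots,I_{h-1}$ are unused, we may put any number of parts from $2$ to $q+1$ in $I_h$. This can be done in at least $q\binom{G_h}2$ ways. The sum of $q$ over all the choices is $\sum_{i<h}P/(G_iG_h)$. All the partitions counted are distinct, so
$$\tau\ge1+\sum_{1\le i<h\le j}\frac{G_h-1}{2G_i}=1+\sum_{i=1}^j\frac{\nu_{i+1}}{2G_i}.$$

For all real $x$ we have $x\le\frac{17}{16}2^{x/2}$, since the maximum of $x2^{-x/2}$ is $1.0614\ldots$. Apply this to $x=G_0-3\tau$, and use $\sum_{i=0}^j(G_i-1)=e$. We obtain
$$N-3r\le\frac{17}{32}\,2^{e/2}\prod_{i=1}^j\varphi(G_i,\nu_{i+1}),\qquad\text{where }\ \varphi(G,c)=G\,2^{-\frac{G-1}2-\frac{3c}{4G}}.$$

The function $\varphi$ decreases in $c$, and $\varphi(G,0)<1$ for $G\ge7$. Evaluating at $G=2,\dots,6$ shows that, for all integers $G\ge2$,
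$$\varphi(G,0)\le1.5,\qquad\varphi(G,1)\le1.27,\qquad\varphi(G,2)\le1.1,\qquad\varphi(G,3)\le1.$$
Also $\varphi(2,0)\le1.42$ and $\varphi(2,1)\le1.1$. The numbers $\nu_2,\dots,\nu_{j+1}$ are distinct, and there are three cases.

* If $1$ is not among them, the product is at most $1.5\cdot1.1$.
* If $1$ is among them and $2$ is not, then $G_j=2$. The product is at most $1.42\cdot1.27$.
* If both are among them, then $G_j=G_{j-1}=2$. The product is at most $1.42\cdot1.1\cdot1.1$.

In each case the product is less than $1.81<32/17$. So $N-3r\le2^{e/2}$.

*Second bound.* For $j=0$ we have $N-3r=e-2$, which satisfies the bound. So assume $j\ge1$ and $N>3r$. Then $G_0>3\tau\ge3$. It follows that all $G_i\le e$ and that $\tau<e/3$.

Group the intervals into disjoint pairs $(I_i,I_{i+1})$, with $i$ of a fixed parity. In each pair, choose either at most one part in each interval, or no part in $I_i$ and two in $I_{i+1}$. In each unpaired interval, choose at most one part. Every resulting partition is contained in $\nu$. Multiplying the estimates for the two parities gives
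$$\tau^2\ge\prod_{i=1}^{j-1}\Big(1+\frac{G_{i+1}-1}{2G_i}\Big)\ge\prod_{i=1}^{j-1}\Big(1+\frac{G_{i+1}}{4G_i}\Big)\ge\Big(\frac54\Big)^{j-1}\Big(\frac{G_j}{G_1}\Big)^{1/5}.$$
The last step is the weighted AM–GM inequality $1+x/4\ge\frac54x^{1/5}$.

Hence $(5/4)^{j+1}\le e^{11/5}$, which gives $j+1\le7\log_2e$. Finally, $N\le e^{j+1}$. ∎

**Proof of Theorem 2.** The lower bound was proved in Section 2, and the bounds on $\beta(e)$ are Lemma 8. Let $n=\max\{\lceil2\sqrt d\,\rceil,2\beta(e)\}$. If $2\ell+3\le n$, then $3\ell+1+\beta(e)\le2n$. So Corollary 7 gives (4), and Proposition 5 applies. ∎

**Proof of Theorem 1(a) and (c).** In case (c) we have $\beta(e)\le\sqrt d$, so the two bounds in Theorem 2 agree.

In case (a), each local factor of $\bar A$ is $R/(p_1,\dots,p_s)$, where $R$ is a regular local ring of dimension $s$ and the $p_i$ form a system of parameters. Complete intersections are Gorenstein [Ma, §21], so $A$ is Frobenius.

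Suppose that such a factor has embedding dimension $e$. The linear parts of the $p_i$ then span a space of dimension $s-e$. After an invertible linear recombination, $e$ of the $p_i$ have order at least $2$. The length of $R/(p_1,\dots,p_s)$ is at least the product of the orders of the $p_i$ [Ma, Theorem 14.9]. Hence $d\ge2^e$.

So (c) applies whenever the embedding dimension of $A$ is positive. If it is zero, apply Theorem 2 with $e=1$, where $\beta(1)=0$. ∎

## 6. Nine generators

**Proof of Theorem 1(b).** We verify (4) for $n=\lceil2\sqrt d\,\rceil$, and may assume $K=\bar K$. We first show that for local $A$,
$$\dim X_\ell\le\ell(\ell+3)\ \text{ for }\ell\ne3,\qquad\dim X_3\le19. \tag{10}$$

Apply Proposition 6 with $e=9$. Give label $i$ the allowance $2i+2$; the allowances sum to $\ell(\ell+3)$. The partition in position $t$ then has allowance $8t+2$ if $t\le p$, and $2(p+t)+2$ if $t>p$. We compare each term of (5) with its allowance, using (8).

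First let $t\le p$.

* If $\nu=\emptyset$, then $N(\nu)=10\le 8t+2$.
* If $\nu_1=1$, then $t\ge2$ and $N(\nu)=18\le 8t+2$.
* If $\nu_1\ge2$, then $N(\nu)=(10-\nu_1)P(\nu)\le8t$.

Now let $t>p$. The case $\nu=\emptyset$ is clear.

* Suppose $j\ge2$, and put $P'=G_1\cdots G_{j-1}\le2^{\nu_1-1}$. Then
$$w(\nu)=6P'+(4-\nu_1)P'\le6P'+4.$$
Since $p\ge P(\nu^-)\ge P'+1$ and $t\ge P(\nu)\ge2P'$, the allowance is at least $6P'+4$.
* Suppose $\nu=(c)$ with $c\ge2$. Then $w(\nu)=10-c\le8$. Since $p\ge1$ and $t\ge3$, the allowance is at least $10$.
* Suppose $\nu=(1)$. Then $O=\{\emptyset\}$ and $E=\{\emptyset,(1),\dots,(\ell-2)\}$. Here $w(\nu)=9$ exceeds its allowance by $1$. If $\ell\ge4$, the surplus at $(2)$ absorbs this excess.

This proves (10).

Now let $A$ be arbitrary and $2\ell+3\le n$, so that $\ell(\ell+3)\le\ell(n-\ell)$. A product in (9) with at least two nonzero $\ell_i$ has dimension at most
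$$\sum_{\ell_i>0}\big(\ell_i(\ell_i+3)+1\big)\le\ell(\ell+3).$$
So (4) can fail only if $\ell=3$, $n=9$, and some local factor $A'$ has $\dim X_3(A')=19$.

In that case $d\le20$. Since $X_3(A')$ consists of nonunits, we must have $\dim A'=20$, and $X_3(A')$ is dense in the maximal ideal. Thus $\dim zA'\le3$ for every nonunit $z$.

Let $\mathfrak n$ be the maximal ideal of $A'/\operatorname{soc}A'$. Every nonzero ideal of $A'$ contains the socle, so $\dim z\mathfrak n\le1$ for all $z\in\mathfrak n$. If some $z\in\mathfrak n$ has $z^2\neq0$, then a generic $y\in\mathfrak n$ has $yz\ne0$, and so $y^2\in Kyz=Kz^2$. Since squares span $\mathfrak n^2$, we conclude that $\dim\mathfrak n^2\le1$. But then $\dim A'\le1+9+1+1<20$, a contradiction. ∎

## 7. Limits of the formula

**Proof of Theorem 3(a).** Since $A$ is not Frobenius, it has a maximal ideal $I$ whose annihilator $J$ satisfies $\dim J>\dim A/I$. The subspace $L_0=(I\oplus J)^m\subset L$ satisfies $[L_0,L_0]=0$ and has codimension at most $m(d-1)$.

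Let $x\mapsto x'$ be the projection along $L_0$ onto a complement $L'$. Let $\mathfrak g$ act on $K\oplus L'\oplus A$ by
$$(x,z)\cdot(c,y,w)=\big(0,\ cx',\ [x,y]-\tfrac12[x',y]+cz\big).$$
This is a representation because $[x-x',y-y']=0$ for all $x,y\in L$. It is faithful on $\mathfrak z$, and its dimension is at most $m(d-1)+d+1$. ∎

**Proof of Theorem 3(b).** Assume $K=\bar K$ and write $A=A_d$. Its maximal ideal satisfies $\mathfrak m^2=K\theta$ and $\mathfrak m^3=0$, where $\theta=t_1^2$ spans the socle.

Suppose that $V$ is a faithful representation by nilpotent operators, of dimension $md+n$ with $n<d/6$. We derive a contradiction for large $m$. Below, $O(1)$ denotes a quantity bounded in terms of $d$ alone.

Take $U,F$ from Lemma 4, with $\lambda_{f_0,v_0}$ nondegenerate. For $f\in F$, $v\in U$ and $x,y\in L$, put
$$\omega_{f,v}(x,y)=\lambda_{f,v}([x,y])=fxyv-fyxv,\qquad\gamma(f,v)=\lambda_{f,v}(\theta).$$
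Normalize so that $\gamma(f_0,v_0)=1$, and write $\omega=\omega_{f_0,v_0}$. The subspace $H=\mathfrak mL$ has codimension $2m$ in $L$, and
$$\omega_{f,v}=\gamma(f,v)\,\omega\quad\text{on }H\times H. \tag{11}$$

Let $C=\{x\in L:f_0x=0\}$ and $Q=\{y\in L:yv_0=0\}$. Both have dimension at least $md-n$. Also $C\cap Q=0$, because $\omega$ is nondegenerate. Thus $x\mapsto xv_0$ is injective on $C$, and $y\mapsto f_0y$ is injective on $Q$.

*Step 1: an identity on large subspaces.* Let $U^\circ=\{v\in U:\gamma(f_0,v)=0\}$. For $v\in U^\circ$ there is a unique $u_v\in\mathfrak m$, linear in $v$, with $\lambda_{f_0,v}(z)=\lambda_{f_0,v_0}(u_vz)$ for all $z\in A$. Write $u_v\cdot x$ for multiplication in the $A$-module $L$. For $x\in C$ and $y\in Q$,
$$f_0yxv=\omega_{f_0,v}(y,x)=\omega(y,u_v\cdot x)=f_0y(u_v\cdot x)v_0.$$
So $xv-(u_v\cdot x)v_0$ lies in $(f_0Q)^\perp$, which has dimension at most $2n$. Consequently the spaces
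$$C_1=\{x\in C\cap H:xv=(u_v\cdot x)v_0\text{ for all }v\in U^\circ\},\qquad Q_1=Q\cap H$$
both have dimension at least $m(d-2)-O(1)$.

Let $x\in C_1$, $y\in Q_1$ and $v\in U^\circ$. The elements $y$ and $u_v\cdot x$ commute, since $\mathfrak m^3=0$. So $yxv=(u_v\cdot x)yv_0=0$. By (11),
$$fxyv=\gamma(f,v)\,\omega(x,y)\qquad(f\in F,\ x\in C_1,\ y\in Q_1,\ v\in U^\circ). \tag{12}$$

*Step 2: the rank of $\gamma$.* On $C_1\times Q_1$ we have $\omega(x,y)=-(f_0y)(xv_0)$. So this pairing has rank at least
$$\dim C_1+\dim Q_1-\dim V\ge m(d-4)-O(1).$$
By (12), its tensor product with $\gamma|_{F\times U^\circ}$ factors through $V^*\times V$. Hence
$$(\operatorname{rank}\gamma-1)\big(m(d-4)-O(1)\big)\le md+n.$$
Since $d\ge9$, this gives $\operatorname{rank}\gamma\le2$ for large $m$.

Let $F'\subset F$ and $U'\subset U$ be the kernels of $\gamma$. They have codimension $1$ or $2$, and $U'\subset U^\circ$. In particular, $\dim F'+\dim U'\le n-2$. Put
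$$H_0=\{h\in L:F'h=0,\ hU'=0\}.$$

*Step 3: $H_0$ is large.* By (12), the spans of $F'C_1\subset V^*$ and $Q_1U'\subset V$ are orthogonal. So their dimensions sum to at most $\dim V$. Define
$$C_2=\{x\in C_1:xv_0\perp F'C_1\},\qquad Q_2=\{y\in Q_1:f_0y\perp Q_1U'\}.$$
Then
$$\dim(C_2\oplus Q_2)\ge\dim C_1+\dim Q_1-\dim V\ge m(d-4)-O(1).$$

Let $h\in C_2\oplus Q_2$, $x\in C_1$, $y\in Q_1$, $f\in F'$ and $v\in U'$. By (11) and the definitions,
$$fhxv_0=fxhv_0=0,\qquad f_0yhv=f_0hyv=0.$$
Thus $fh\in(C_1v_0)^\perp$ and $hv\in(f_0Q_1)^\perp$. Each of these two spaces has dimension at most $2m+O(1)$. So membership in $H_0$ imposes at most $2m(n-2)+O(1)$ linear conditions on $h$. Therefore
$$\dim H_0\ge m(d-2n)-O(1).$$

*Step 4: $H_0$ is small.* Let $Z\subset A$ be the common kernel of the $\lambda_{f,v}$ with $f\in F'$ and $v\in U'$. By Lemma 4, $A$ embeds in $(F\otimes U)^*$. So
$$\dim Z\le\dim F\dim U-\dim F'\dim U'\le2n.$$
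If $h\in H_0$, then $\omega_{f,v}(h,L)=0$ for all $f\in F'$ and $v\in U'$, so $[h,L]\subset Z$. Thus all $2m$ coordinates of $h\in A^{2m}$ lie in $Z$. Hence $\dim H_0\le4mn$.

Steps 3 and 4 give $m(d-6n)\le O(1)$. Since $d-6n\ge1$, this is false for large $m$. ∎
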